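\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lessapprox}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The exceptional set of a prime and a power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq4$, we show that all but $O(X^{1-0.33/k})$ integers up to
$X$ are a prime plus a $k$-th power. The exponent $1-1/(25k)$ was known
under GRH. We also show that all but $O(X^{7/10+\eps})$ admissible integers
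are a prime plus the square of a prime. These two results use the recently
proved zero-free half-plane $\Re s>7/8$ and no further hypothesis. Under
GRH we obtain the exponent $149/180+\eps$ for cubes.
\end{abstract}
\maketitle

\section{Introduction}

Conjectures H and L of Hardy and Littlewood \cite{HL} predict that a large
integer is a prime plus a square unless it is a square, and a prime plus a
cube unless it is a cube. For any $k\geq 2$, a large $n$ is expected to be
a prime plus a $k$-th power whenever the polynomial $n-y^k$ is
irreducible. Write
\[
 E_k(X)=\#\{n\leq X:\ n\neq p+y^k\text{ for all primes }p
                     \text{ and all }y\geq1\}.
\]

Davenport and Heilbronn \cite{DH} showed that $E_k(X)=o(X)$. A power saving
was found by Br\"unner, Perelli and Pintz \cite{BPP} for $k=2$ and by
Zaccagnini \cite{Zac} for all $k$. For squares, Zhao \cite{Zhao} has
reached the exponent $4/5$, and Pintz and Alth\"ofer \cite{PA} have deduced
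$11/20+\eps$ from \eqref{eq:QRH} below. GRH gives $1/2+\eps$
\cite{Mikawa,Suzuki}, which is sharp because of the squares themselves. A
proof of GRH has now been announced \cite{Alpoge}, and it would settle the
exponent for $k=2$.

For higher powers, GRH has given far less than the corresponding exponent
$1-1/k$. Following work of Perelli and Zaccagnini \cite{PZ}, Br\"udern and
Perelli \cite{BP} proved under GRH that
\[
 E_k(X)\ll X^{1-1/(25k)},
\]
and we know of no better bound for general $k$. See Br\"udern \cite{Bru}
for the asymptotic formula, also with $y$ prime. We enlarge the saving more
than eightfold and do not assume GRH.

\begin{theorem}\label{thm:main}
For every $k\geq4$ one has
\[
 E_k(X)\ll_k X^{1-\frac{33}{100k}}.
\]
\end{theorem}

For squares, the method goes below the exponent $4/5$ of \cite{Zhao} even
when both variables are prime.

\begin{theorem}\label{thm:squares}
All but $O_\eps(X^{7/10+\eps})$ even integers $n\leq X$ with
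$n\not\equiv1\pmod3$ have the form $p_1+p_2^2$, with $p_1,p_2$ prime.
\end{theorem}

For cubes, it passes the exponent $5/6$ that corresponds to Weyl's
inequality.

\begin{theorem}\label{thm:cubes}
Under GRH one has $E_3(X)\ll_\eps X^{149/180+\eps}$.
\end{theorem}

Our input on zeros is that every Dirichlet $L$-function satisfies
\begin{equation}\label{eq:QRH}
 L(s,\chi)\neq0\qquad(\Re s>\Theta).
\end{equation}
With $\Theta=7/8$ this is the theorem of the preprint \cite{OpenAI}. The
value $\Theta=1/2$ is used only for Theorem~\ref{thm:cubes}.

As in \cite{BP,BW}, we combine the circle method with mean values of Weyl
sums over smooth numbers. Those papers bound the exponential sum over
primes pointwise, and on the minor arcs even GRH gives only $X^{3/4+\eps}$.
With the mean values used below, that bound leads to a saving of about
$1/(4k)$ in Theorem~\ref{thm:main} and to the exponent $3/4$ in
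Theorem~\ref{thm:squares}. We replace it by an estimate for all the points
where the Weyl sum is large, taken together. For a suitable minorant of the
primes, this has the effect of a pointwise bound $X^{7/10}$.

To state that estimate we fix some notation. Let $e(t)=\exp(2\pi it)$, and
write $F\la G$ if $F\ll_\eps X^\eps G$ for every $\eps>0$. A set
$\Omega\subset\R/\Z$ is \emph{separated} if its points are at least $1/X$
apart. Put
\[
 \cO(q,L)=\{\alpha:\|q\alpha\|\leq L/X\},\qquad
 \Delta(\Omega)=\sup_{1\leq q\leq L\leq X}
                 \frac{|\Omega\cap\cO(q,L)|}{L}.
\]
The set $\cO(q,L)$ has room for about $L$ separated points, so
$\Delta(\Omega)$ is the largest density of $\Omega$ in such a set.

\begin{theorem}[Large values]\label{thm:large}
Let $A,B\geq1$ with $AB\asymp X$, and let $|f_1|,|f_2|\leq1$. For every
separated set $\Omega$ of $N$ points,
\[
 \sum_{\alpha\in\Omega}
 \Bigl|\sum_{a\leq A}\sum_{b\leq B}f_1(a)f_2(b)e(ab\alpha)\Bigr|^2
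 \la X^2\Bigl(\frac NA+\frac{N^{1/2}}B+\frac{N^{5/6}}{X^{1/2}}
              +\Delta(\Omega)\Bigr).
\]
\end{theorem}

Throughout, $z=X^{1/10}$ and $Z=X^{3/10}$. An integer is \emph{rough} if
all its prime factors exceed $z$.

\begin{theorem}\label{thm:minorant}
For large $X$ there is a real function $\rho\ll1$, supported on the rough
integers in $[X/8,2X]$, with the following properties.
\begin{enumerate}
\item $\rho(m)\leq0$ unless $m$ is a prime or the square of a prime.
\item $\sum_{m\in I}\rho(m)\geq|I|/(8\log X)$ for every interval
$I\subset[X/5,3X/2]$ of length at least $X^{0.99}$.
\item The sum $S(\alpha)=\sum_m\rho(m)e(m\alpha)$ satisfies, for every
separated $\Omega$,
\[
 \sum_{\alpha\in\Omega}|S(\alpha)|^2
 \la X^{17/10}|\Omega|^{1/2}+X^2\Delta(\Omega).
\]
\end{enumerate}
\end{theorem}

The last two theorems do not use \eqref{eq:QRH}. The proof of
Theorem~\ref{thm:large} begins with the duality argument of Hal\'asz and
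Montgomery and continues with the geometry of numbers. It supplies the
Type II range $[X^{3/10},X^{2/5}]$, which Harman \cite{Harman} showed to be
enough for detecting primes. We construct the minorant directly, in the
spirit of Ford and Maynard \cite{FM}. The use of such a sieve for sums of a
prime and powers was suggested in \cite{BW}.

Section 2 proves Theorems~\ref{thm:large} and~\ref{thm:minorant}. Section 3
treats the minor arcs and the nonprincipal characters, and Section 4 the
singular series. Theorems~\ref{thm:main}--\ref{thm:cubes} are deduced in
Section 5.

\section{Large values and a minorant for the primes}

We use the large sieve \cite[Chapter 7]{IK} in both its direct and dual
forms. We also use Blichfeldt's bound: a symmetric convex body of volume
$V$ in $\R^d$ that contains $d$ independent points of a lattice of covolume
$D$ contains $O_d(V/D)$ points of that lattice.

\subsection{Bilinear sums}

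Let $\Omega$ be separated, with $N=|\Omega|$ and $\Delta=\Delta(\Omega)$.
Let $g\geq0$ be a function on $\Omega$ with $\sum g(\alpha)^2=1$.

\begin{lemma}\label{lem:incidence}
For $1\leq L\leq X/4$,
\[
 \sum_{q\leq L}\Bigl(\sum_{\alpha\in\Omega\cap\cO(q,L)}g(\alpha)\Bigr)^2
 \la L\Delta+L^3N^{1/2}X^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $\Omega_q(L)$ consist of the $\alpha\in\Omega$ with
$|q\alpha-a|\leq L/X$ for some $a$ coprime to $q$. Then
$\Omega\cap\cO(q,L)$ is covered by the sets $\Omega_{q/d}(L/d)$ with
$d\mid q$. By Cauchy's inequality and summation over $d$, it suffices to
prove the bound with $\Omega_q=\Omega_q(L)$ in place of
$\Omega\cap\cO(q,L)$. We need two facts.

First, each $\alpha$ lies in $O(1+L^2/X)$ of the sets $\Omega_q$. Indeed,
the integer points with $|q|\leq L$ and $|q\alpha-a|\leq L/X$ either number
$O(L^2/X)$ or are collinear. In the latter case at most two are primitive.

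Second, $|\Omega_q\cap\Omega_{q'}|\ll L^2/X$ for $q<q'\leq L$. A common
point gives reduced fractions $a/q$ and $a'/q'$ with
$0<|aq'-a'q|\leq2q'L/X$. The integer $aq'-a'q$ is a nonzero multiple of
$(q,q')$, and each value allows $(q,q')$ classes $a'$ modulo $q'$. So there
are $O(q'L/X)$ such classes, and each accounts for $O(L/q')$ points of
$\Omega$.

Put $R_0=CL(N/X)^{1/2}$ with $C$ a large constant. By Cauchy's inequality
and the first fact, the moduli with $|\Omega_q|\leq R_0$ contribute
\[
 \ll\min(R_0,L\Delta)(1+L^2/X)\ll L\Delta+L^3N^{1/2}X^{-3/2}.
\]
Now let $R\geq R_0$, and suppose that $n\geq1$ moduli have
$R\leq|\Omega_q|<2R$. Counting the pairs $(q,\alpha)$ with
$\alpha\in\Omega_q$, and using Cauchy's inequality and the second fact, we
get
\[
 (nR)^2\ll N(nR+n^2L^2/X).
\]
Since $C$ is large, $n\ll N/R$. The Gram matrix of these $n$ indicator
functions therefore has row sums $\ll R+nL^2/X\ll R\leq L\Delta$, and this
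bounds their contribution. Summing over dyadic $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Use duality and apply Cauchy's inequality in $a$. Then majorize the
condition $a\leq A$ by a nonnegative weight whose Fourier transform is
$O(A)$ and is supported in $[-1/A,1/A]$. This bounds the left side by
$O(A^2\sup_g\langle M\rangle)$, where
\[
 M(\alpha,\alpha')=\#\{1\leq b,b'\leq B:\|b\alpha-b'\alpha'\|\leq1/A\}
\]
and $\langle M\rangle=\sum g(\alpha)g(\alpha')M(\alpha,\alpha')$. We must
show that
\begin{equation}\label{eq:goal}
 \langle M\rangle\la NB^2/A+BN^{1/2}+B^2(N^{5/6}X^{-1/2}+\Delta).
\end{equation}
Sort the pairs with $M\geq1$ by the rank of the set of integer points in
\[
 \{(x,y,j)\in\R^3:\ |x|,|y|\leq B,\ |x\alpha-y\alpha'-j|\leq1/A\}.
\]
Pairs with $M\ll B^2/A$ contribute $O(NB^2/A)$. By Blichfeldt's bound this
covers rank three.

\emph{Rank two.} The points lie in a plane $ax-a'y=qj$ with $(a,a',q)=1$
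and $q\geq0$. If $q=0$, the integer points of the plane have a basis
$(u,v,0)$, $(0,0,1)$. Hence $M\ll B/A$, which is already covered. Let
$q\geq1$, and put $\beta=\alpha-a/q$ and $\beta'=\alpha'-a'/q$. The points
$(x,y)$ belong to a lattice of index $q$, and they lie in the region
$|x|,|y|\leq B$, $|x\beta-y\beta'|\leq1/A$. This region has area
$\ll B^2/(1+X|\beta|+X|\beta'|)$. Thus $M\ll B^2/L$, where $L$ is the least
power of $2$ with
\[
 L\geq\max(q,\,X|q\alpha-a|,\,X|q\alpha'-a'|).
\]
The case $L>X/4$ is again covered. Otherwise we note that
$\alpha,\alpha'\in\cO(q,L)$ and apply Lemma~\ref{lem:incidence}. Together
with the trivial bound, it shows that each $L$ contributes
\[
 \la\frac{B^2}L\min\bigl(N,\ L\Delta+L^3N^{1/2}X^{-3/2}\bigr)
 \ll B^2(\Delta+N^{5/6}X^{-1/2}).
\]

\emph{Rank one.} The points are multiples of a primitive vector $(u,v,j)$
with $u,v\geq1$, and its $M$-th multiple lies in the body. Let $W$ be the
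power of $2$ with $B/M\leq W<2B/M$. Then
\[
 u,v\leq W,\qquad\|u\alpha-v\alpha'\|\leq W/(AB).
\]
Let $M_W(\alpha,\alpha')$ count the pairs $(u,v)$ with these properties,
and put $\widehat g(h)=\sum g(\alpha)e(h\alpha)$. Fej\'er's kernel gives
\[
 \langle M_W\rangle\ll\frac WX\sum_{|a|\ll X/W}
      \Bigl|\sum_{u\leq W}\widehat g(au)\Bigr|^2
 \la\frac{NW^3}X+\frac{W^2}X\sum_{|h|\ll X}|\widehat g(h)|^2
 \ll\frac{NW^3}X+W^2.
\]
Here we separated $a=0$, and then used Cauchy's inequality, the divisor
bound and the large sieve. Since $W<2B$, each $W$ contributes
\[
 \la\frac BW\min\Bigl(N,\ W^2+\frac{NW^3}X\Bigr)\ll BN^{1/2}+\frac{NB^2}A.
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{The minorant}

Call $m$ \emph{split} if it has a divisor in $[X^{3/10},X^{2/5}]$. Let
\[
 \mathcal D=\{p_0p_1p_2:\ p_0<p_1<p_2,\ p_1p_2<X^{3/10},\
                          p_0p_1p_2>X^{2/5}\}.
\]
Define weights supported on $d\leq2X^{3/5}$ by
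\begin{equation}\label{eq:weights}
 \lambda_d=\frac{\mu(d)}2\bigl(\one_{d<X^{3/10}}+\one_{d\leq2X^{3/5}}\bigr)
   -\one_{d\in\mathcal D}-2^{10}\,\one_{d=p^2,\ p<X^{3/10}}.
\end{equation}
Fix a smooth $\Phi\geq0$, supported in $[1/8,2]$ and equal to $1$ on
$[1/5,3/2]$. Set
\[
 \rho(m)=\Phi(m/X)\sum_{d\mid m}\lambda_d
\]
if $m$ is rough and not split, and $\rho(m)=0$ otherwise. A rough
$m\leq2X$ has at most ten prime factors, so $\rho\ll1$.

\begin{proof}[Proof of Theorem~\ref{thm:minorant}\,(1) and (2)]
Let $m\in[X/8,2X]$ be rough and not split. Write $H(m)$ for the sum over
$d\mid m$ of the first term in \eqref{eq:weights}, and $N_2(m)$ for the
number of divisors of $m$ in $\mathcal D$.

Suppose that $p^2\mid m$. If $p<X^{3/10}$, then $\rho(m)\leq0$ because
$|H(m)|\leq2^{10}$. Otherwise $p>X^{2/5}$, and $m=p^2m'$ with
$m'<2X^{1/5}$. Then
$2H(m)=\sum_{d\mid m'}\mu(d)+\sum_{d\mid pm'}\mu(d)$, which vanishes unless
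$m'=1$.

Now let $m$ be squarefree, with least prime factor $p_0$. Since $m$ is not
split, a divisor $d$ exceeds $2X^{3/5}$ exactly when $m/d<X^{3/10}$.
Pairing $d$ with $m/d$, and then $d$ with $dp_0$, we obtain
\[
 H(m)=\frac{1-\mu(m)}2\sum_{\substack{d\mid m\\ d<X^{3/10}}}\mu(d)
     =\frac{1-\mu(m)}2
      \sum_{\substack{d\mid m/p_0\\ d<X^{3/10},\ dp_0>X^{2/5}}}\mu(d).
\]
Here $d$ has at most two prime factors. The term $d=1$ contributes
$\one_{m\text{ prime}}$. The terms with two prime factors contribute an
amount between $0$ and $N_2(m)$. Prime values of $d$ contribute an amount
between $-N_1(m)$ and $0$, where $N_1(m)$ counts the factorizations
$m=pp_0m'$ with
\[
 p_0<p<X^{3/10},\qquad pp_0>X^{2/5},\qquad
 m'\text{ free of primes below }p_0.
\]
Hence
\[
 \one_{m\text{ prime}}-N_1(m)-N_2(m)\leq\sum_{d\mid m}\lambda_d
 \leq\one_{m\text{ prime}},
\]
and (1) follows.

For (2), we may ignore the $O(X/z)$ rough integers that are not squarefree.
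We apply the prime number theorem in short intervals and the resulting
count of sifted integers in terms of Buchstab's function $\omega$. Recall
that $\omega(u)\leq3/4$ for $u\geq4/3$. In units of $|I|/\log X$, and up to
$o(1)$, the sum of $N_1$ over $I$ is
\[
 \int_{1/5}^{3/10}\int_{2/5-u}^{u}
   \omega\Bigl(\frac{1-u-v}v\Bigr)\frac{dv\,du}{uv^2}
 \leq\frac34\Bigl(\frac52\log3-\frac53\Bigr)<0.81.
\]
For $N_2$, write $p_i=X^{v_i}$. The three numbers $3/10-v_i-v_j$ are
positive and have sum less than $1/10$. This change of variables has
Jacobian $2$, so the ordered triples fill a volume $10^{-3}/72$. Each $v_i$
exceeds $1/10$ and their sum exceeds $2/5$, so $v_0v_1v_2\geq1/500$. In the
same units, the sum of $N_2$ over the rough integers in $I$ is thus at most
\[
 \frac{10^{-3}}{72}\cdot500\cdot10\cdot\frac34<0.053.
\]
Since $1-0.81-0.053>1/8$, we obtain (2).
\end{proof}

We shall separate variables in the usual way. If
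$X^{-C}\leq|\log(x/y)|\leq C\log X$, then Fourier inversion of a smoothed
cutoff gives
\begin{equation}\label{eq:separate}
 \one_{x<y}=\int_{|\xi|\leq X^{O(1)}}(x/y)^{i\xi}\kappa(\xi)\,d\xi
            +O(X^{-100}),\qquad\kappa(\xi)\ll\frac{\log X}{1+|\xi|}.
\end{equation}
After a slight shift of one side, this applies to any strict or weak
inequality between two integers, or between an integer and a fixed number.
The weight $\Phi$ is separated by Mellin inversion.

With $|f_1|,|f_2|\leq1$, a function is of \emph{Type I} if it has the form
\[
 \Phi(m/X)\sum_{a\mid m,\ a\leq X^{3/5}}f_1(a).
\]
It is of \emph{Type II} if it has the form
\[
 \sum_{\substack{ab=m\\ a\asymp A,\ b\asymp B}}f_1(a)f_2(b),\qquad
 AB\asymp X,\quad X^{3/10}\ll B\ll X^{2/5}.
\]

\begin{lemma}\label{lem:decomposition}
Up to an error $O(X^{-50})$ supported on $m\asymp X$, the function $\rho$
is an integral of functions of Types I and II against a measure of total
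variation $\la1$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be defined like $\rho$, but with split integers allowed. Write
a rough $m$ as $p_1\cdots p_j$ with $p_1\leq\dots\leq p_j$. The value of
$\sum_{d\mid m}\lambda_d$, and whether $m$ is split, are determined by
$O(1)$ inequalities. Each compares two of the $p_i$, or a subproduct with a
fixed number. Fix the truth values of these inequalities. If $m$ is split,
a fixed subproduct then lies in $[X^{3/10},X^{2/5}]$. So
\eqref{eq:separate} expresses $\rho_0-\rho$ through functions of Type II.

Next, $\rho_0(m)$ is $\Phi(m/X)$ times the sum of
$\lambda_d\one_{m'\text{ rough}}$ over $m=dm'$ with $d$ rough. The terms
with $X^{3/5}<d\leq2X^{3/5}$ are of Type II. For $d\leq X^{3/5}$, let $P^-$
denote the least prime factor, and let $l$ run over the products of
distinct primes up to $z$ that divide $m'$. Iterating Buchstab's identity
gives
\[
 \one_{m'\text{ rough}}=\sum_{dl\leq X^{3/5}}\mu(l)
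  +\sum_{dl/P^-(l)\leq X^{3/5}<dl}\mu(l)\one_{P^-(m'/l)\geq P^-(l)}.
\]
The first sum leads to Type I. In the second, $a=dl$ lies in
$(X^{3/5},X^{7/10}]$, and separating the last condition leads to Type II.
All coefficients are $\la1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minorant}\,(3)]
If $N>X^{3/5}$, the large sieve suffices. Otherwise we apply
Lemma~\ref{lem:decomposition}. For Type II, each of the first three terms
in the bracket of Theorem~\ref{thm:large} is $\ll N^{1/2}X^{-3/10}$, as
required.

For Type I, the exponential sum is
$\ll\sum_{a\leq X^{3/5}}X/(a+X\|a\alpha\|)$. Put
$\ell(\alpha)=\min_{q\geq1}(q+X\|q\alpha\|)$, so that
$\ell(\alpha)\ll X^{1/2}$. By considering ranks one and two, we see that
$O(L/\ell(\alpha)+LX^{-2/5})$ values $a\leq X^{3/5}$ have
$a+X\|a\alpha\|\leq L$. Hence the exponential sum is
$\la X/\ell(\alpha)+X^{3/5}$. At most $L^2\Delta$ points of $\Omega$ have
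$\ell(\alpha)\leq L$. The total is therefore $\la X^2\Delta+NX^{6/5}$,
which is enough.
\end{proof}

\subsection{Character sums}

By the explicit formula, \eqref{eq:QRH} implies
\begin{equation}\label{eq:primes}
 \sum_{x<p\leq x'}\chi(p)p^{i\tau}
 \la x^\Theta+\one_{\chi\text{ principal}}\frac x{1+|\tau|}
 \qquad(x'\leq2x),
\end{equation}
provided that $x$, $|\tau|$ and the modulus are at most $X^{O(1)}$. For
$d\leq Z$ put
\[
 F_d(\chi,\tau)=\sum_m\rho(dm)\chi(m)m^{i\tau}.
\]

\begin{lemma}\label{lem:sup}
If $|\tau|$ and the modulus of $\chi$ are at most $X$, then
\[
 F_d(\chi,\tau)\la(X/d)^\Theta
   +\one_{\chi\text{ principal}}\frac{X/d}{1+|\tau|}.
\]
\end{lemma}

\begin{proof}
Write $m=p_1\cdots p_j$, and place the primes in dyadic ranges whose
product is $\asymp X/d$. Separate all conditions as in the proof of
Lemma~\ref{lem:decomposition}. The $i$-th prime then has frequency
$\tau+\xi^{(i)}$, where $\xi^{(i)}$ is a signed sum of some of the
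integration variables. Apply \eqref{eq:primes} to each prime. This settles
the nonprincipal case. In the principal case the product is
\[
 \la(X/d)^\Theta+\frac Xd\sum_i\frac1{1+|\tau+\xi^{(i)}|}.
\]
Convolution with $|\kappa|$ preserves the bound $(1+|\tau|)^{-1}$ up to
logarithms, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $dl\leq Z$, and let $\chi_l$ be the principal character modulo $l$. For
small $\eps>0$,
\[
 \sum_{1<q\leq Z/(dl)}\ \sum_{\substack{\psi\bmod q\\ \text{primitive}}}
 \int_{|\tau|\leq X^\eps Z/(dlq)}|F_d(\psi\chi_l,\tau)|^{4/3}\,d\tau
 \ll X^{O(\eps)}(X/d)^{4/3}.
\]
Also $\int_{|\tau|\leq X^\eps Z}|F_1(\chi_1,\tau)|^{4/3}d\tau
\ll X^{4/3+O(\eps)}$.
\end{lemma}

\begin{proof}
We suppress factors $X^{O(\eps)}$ and take norms over the displayed family.
By Lemma~\ref{lem:decomposition} we may replace $\rho$ by a function of
Type I or II. In Type I, we split $a$ into dyadic ranges and remove $\Phi$,
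which shifts $\tau$ by $O(X^\eps)$. In the equation $dm=ab$, put
$d_1=(a,d)$ and $d_2=d/d_1$, so that $d_2\mid b$. For each $d_1$ we obtain
a product $F'F''$ of Dirichlet polynomials of lengths $A/d_1$ and $B/d_2$,
and
\[
 \|F'F''\|_{4/3}\leq\|F'\|_2\|F''\|_4.
\]
Apply the hybrid large sieve \cite{Gallagher} in dyadic ranges of $q$. It
shows that a polynomial of length $N$ with coefficients $\la1$ has squared
$L^2$ norm $\la(Z^2/d^2+N)N$.

In Type II, both $A/d_1$ and $(B/d_2)^2$ are $\gg Z^2/d^2$. Hence
$\|F'\|_2\la A/d_1$ and $\|F''\|_4\la B/d_2$, as required.

In Type I we have $\|F'\|_2\la X^{3/5}$. The P\'olya--Vinogradov inequality
and partial summation give $F''\la Z/(dq^{1/2})$. Hence
$\|F''\|_4\la(Z/d)^{5/4}\leq X^{2/5}/d$, which suffices.

For the last assertion, Type II is treated in the same way. In Type I,
$|\tau|$ is much smaller than $B\gg X^{2/5}$, so
$F'F''\la X/(1+|\tau|)$.
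\end{proof}

The next lemma is a standard passage from additive to multiplicative
characters.

\begin{lemma}\label{lem:transfer}
Let $f\ll1$ be supported on $m\asymp X$, and let $1\leq t\leq Z$. Put
$J=\{\tau:tX^{-\eps}\leq1+|\tau|\leq tX^\eps\}$. Then
\[
 \int_{1+X|\beta|\asymp t}\Bigl|\sum_mf(m)e(m\beta)\Bigr|^2d\beta
 \ll\frac1X\int_J\Bigl|\sum_mf(m)m^{i\tau}\Bigr|^2d\tau+X^{-50}.
\]
\end{lemma}

\begin{proof}
Fix $\Phi_1\in C_c^\infty(0,\infty)$ such that $\Phi_1(m/X)=1$ on the
support of $f$. By integration by parts, the Mellin transform of
$e(\beta x)\Phi_1(x/X)$ is negligible outside $J$. Up to a negligible
error, the sum on the left therefore equals
\[
 \int_0^\infty e(\beta x)\Phi_1(x/X)G(x)\frac{dx}x,\qquad
 G(x)=\frac1{2\pi}\int_J\sum_mf(m)(m/x)^{i\tau}d\tau.
\]
Apply Plancherel's theorem in $x$ and then in $\log x$.
\end{proof}

\section{Set-up of circle method}

Fix integers $k\geq2$, $r\geq1$ and $w\geq1$. Put $Y=X^{1/k}$ and define
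$U$ by $(w(2U)^r)^k=X/4$. Choose $p_1,\dots,p_r$ independently and
uniformly from the primes in $(U,2U]$, and set
\[
 y=p_1\cdots p_r,\qquad h=(wy)^k,\qquad T(\alpha)=\E\,e(h\alpha).
\]
Thus $y\asymp Y$ and $h\leq X/4$, and each value of $y$ has probability
$\la1/Y$. Suppose that, for some integer $s\geq2$ and some $\delta\geq0$,
\begin{equation}\label{eq:moment}
 \int_0^1|T(\alpha)|^{2s}d\alpha\la X^{-1+\delta}.
\end{equation}
Fix $\sigma$ with
\begin{equation}\label{eq:sigma}
 0<\sigma\leq\min\Bigl(\frac{3/5-\delta}s,\ \frac3{5k}\Bigr),
\end{equation}
and put $P=X^\sigma$. Then $P\leq Y$ and $P^{k/2}\leq Z$.

Fix $\eta>0$, and let $\cE$ be a set of integers in $(X/2,X]$ with
\begin{equation}\label{eq:E}
 |\cE|\geq X^{1+\eta}/P.
\end{equation}
Write $\E_n$ for the average over $\cE$. As in the method of slim
exceptional sets \cite{Slim}, we use the sum $K(\alpha)=\E_ne(-n\alpha)$.
By orthogonality,
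\begin{equation}\label{eq:circle}
 \E_n\E\,\rho(n-h)=\int_0^1S(\alpha)T(\alpha)K(\alpha)\,d\alpha,
 \qquad\int_0^1|K(\alpha)|^2d\alpha=\frac1{|\cE|}.
\end{equation}
From now on, implied constants may depend on all the fixed parameters. So
may the positive constant $c$, which can change from line to line.

The sum $T$ can be unusually large near $a/q$ when $q$ is divisible by a
high power. We therefore measure denominators by
\[
 \nu(q)=\min_{d\geq1}\frac{d^2q}{(q,d^k)}.
\]
The following properties are immediate from the definition.
\begin{itemize}
\item $\nu(q)\leq q\leq\nu(q)^{k/2}$, and $\nu(q')\leq\nu(q)$ when
$q'\mid q$.
\item $\nu(q)=q$ if $q$ is squarefree or $k=2$, and $\nu(p^2)=p^2$.
\end{itemize}
For $\nu(q)\leq P$ put $t_q=P/\nu(q)$ and
\[
 \fM_q=\bigcup_{(a,q)=1}\{\alpha:|\alpha-a/q|\leq t_q/X\}.
\]
Since $q\leq qt_q\leq P^{k/2}\leq Z$, these arcs are disjoint. Let $\fM$ be
their union and $\fm$ its complement in $\R/\Z$.

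\subsection{The minor arcs}

\begin{lemma}\label{lem:collision}
Let $h'$ be an independent copy of $h$. For $q\leq X$ and $t\geq1$,
\begin{equation}\label{eq:collision}
 \Pr\bigl(h\equiv h'\ (\mathrm{mod}\ q),\ |h-h'|\leq X/t\bigr)
 \la\frac1Y+\frac1{t\nu(q)}.
\end{equation}
Consequently
\begin{equation}\label{eq:orbit}
 \sum_{a\bmod q}\int_{|\beta|\leq2t/X}|T(a/q+\beta)|^2d\beta
 \la\frac{qt}X\Bigl(\frac1Y+\frac1{t\nu(q)}\Bigr),
\end{equation}
and the same bound holds with $T$ replaced by its derivative divided by
$X$.
\end{lemma}

\begin{proof}
Put $q_0=q/(q,w^k)$, so that $\nu(q)\ll\nu(q_0)$. The event implies that
$y^k\equiv y'^k\pmod{q_0}$ and $y-y'\ll Y/t$. Fix the value
$g=(q_0,y^k)=(q_0,y'^k)$, and let $d$ be least with $g\mid d^k$. Then
$g=(q_0,d^k)$, and we can write $y=dx$ and $y'=dx'$. With $q_1=q_0/g$ we
have $(x,q_1)=1$ and $x^k\equiv x'^k\pmod{q_1}$. Given $x$, this confines
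$x'$ to $\la1$ classes modulo $q_1$. So the number of pairs is
\[
 \la\frac Yd\Bigl(1+\frac Y{dtq_1}\Bigr)\leq Y+\frac{Y^2}{t\nu(q_0)}.
\]
Summing over $g\mid q_0$ proves \eqref{eq:collision}. For \eqref{eq:orbit},
insert a Fej\'er majorant in $\beta$ and expand the square.
\end{proof}

\begin{lemma}\label{lem:minor}
One has $\int_\fm|ST|^2\la X/P$. Hence $\int_\fm|STK|\ll X^{-c}$.
\end{lemma}

\begin{proof}
By Parseval's identity we may discard the set where $|T|\leq P^{-1/2}$. For
$P^{-1/2}\leq V\leq1$, let $\fm_V$ be the part of $\fm$ where
$V\leq|T|<2V$. Let $\Omega\subset\fm_V$ be separated.

The large sieve for $T^s$ and \eqref{eq:moment} give
$|\Omega|V^{2s}\la X^\delta$. By \eqref{eq:sigma} and $s\geq2$,
\[
 |\Omega|^{1/2}X^{-3/10}\la(PV^2)^{-s/2}\leq(PV^2)^{-1}.
\]
Next let $q\leq L\leq X$ and $t=L/q$. If $t\nu(q)\leq P$, then
$\cO(q,L)\subset\fM$, so this set contains no point of $\Omega$. Otherwise
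we combine \eqref{eq:orbit} with the Sobolev inequality
\[
 |T(\alpha)|^2\ll X\int_{|\beta|\leq1/(2X)}
   \bigl(|T(\alpha+\beta)|^2+X^{-2}|T'(\alpha+\beta)|^2\bigr)d\beta,
\]
and obtain $V^2|\Omega\cap\cO(q,L)|\la L/P$. Thus
$\Delta(\Omega)\la(PV^2)^{-1}$.

Theorem~\ref{thm:minorant}\,(3) now gives $\sum_\Omega|S|^2\la X^2/(PV^2)$.
Cut the circle into intervals of length about $1/X$. In each interval that
meets $\fm_V$, choose a point of $\fm_V$ where $|S|$ is nearly maximal.
These points form $O(1)$ separated sets, so $\int_{\fm_V}|ST|^2\la X/P$.
Summing over dyadic $V$ proves the first assertion. The second follows by
Cauchy's inequality and \eqref{eq:E}.
\end{proof}

\subsection{The major arcs}

Let $c_q$ denote Ramanujan's sum. For $a/q+\beta\in\fM_q$ define
\[
 S^\sharp(a/q+\beta)=\frac1{\varphi(q)}\sum_m\rho(m)c_q(m)e(m\beta),
 \qquad S^\flat=S-S^\sharp.
\]

\begin{lemma}\label{lem:flat}
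One has $\int_\fM|S^\flat|^2\la X^{1-7(1-\Theta)/15}$. If $P\leq z$, the
bound improves to $X^{1-2(1-\Theta)/3}$.
\end{lemma}

\begin{proof}
Sort the terms of $S$ by $d=(m,q)$. Write $q=dq'$ and $m=dm'$, and expand
$e(am'/q')$ in characters modulo $q'$. The principal characters give
exactly $S^\sharp$. A nonprincipal character has the form $\psi\chi_l$,
where $\psi$ is primitive modulo $q_1>1$ and $q'=q_1l$. Its Gauss sum has
modulus at most $q_1^{1/2}$.

Apply Cauchy's inequality in $d$ and orthogonality in $a$. The square of
each character sum then receives the weight at most
$\varphi(q)q_1/\varphi(q')^2\la d/l$. Since $t_q\leq Z/q$,
Lemma~\ref{lem:transfer} shows that, up to a negligible error,
\[
 \int_\fM|S^\flat|^2\la\frac1X\sum_{dl\leq Z}\frac dl
  \sum_{1<q_1\leq Z/(dl)}\sum_\psi
  \int_{|\tau|\leq X^\eps Z/(dlq_1)}|F_d(\psi\chi_l,\tau)|^2d\tau.
\]
Write $|F_d|^2=|F_d|^{2/3}|F_d|^{4/3}$, and use Lemmas~\ref{lem:sup}
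and~\ref{lem:mean}. With $\gamma=2(1-\Theta)/3$ we obtain
\[
 \int_\fM|S^\flat|^2\la\frac1X\sum_{d\leq Z}d\,(X/d)^{2-\gamma}
 \ll X(Z/X)^\gamma,
\]
which is the first bound. If $P\leq z$, every prime factor of $q$ is at
most $\nu(q)\leq z$. Then only $d=1$ occurs, which gives the second bound.
\end{proof}

\section{Properties of the singular series}

It remains to evaluate the sum over $q$ of
\[
 G_q(n)=\int_{\fM_q}S^\sharp(\alpha)T(\alpha)e(-n\alpha)\,d\alpha.
\]
Put $P_0=\min(U,P)^{1/200}$, which is a fixed positive power of $X$.

\subsection{Truncating the series}

The next lemma follows the proof of the fundamental lemma of Montgomery and
Vaughan \cite{MV}.

\begin{lemma}\label{lem:moments}
Let $j\geq1$ be fixed and $1\leq Q\leq X$. For $Q<q\leq2Q$ let
\[
 g_q(n)=\sum_{\substack{a\bmod q\\(a,q)=1}}\gamma_{a,q}e(an/q),\qquad
 \sum_a|\gamma_{a,q}|^2\la Q^{-2}.
\]
Then, for every interval $I$ of length $H\geq1$,
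\[
 \sum_{n\in I}\Bigl|\sum_qg_q(n)\Bigr|^{2j}\la(H+Q^{2j})Q^{-j}.
\]
\end{lemma}

\begin{proof}
The frequencies of $(\sum g_q)^j$ have denominators at most $(2Q)^j$. By
the large sieve, it suffices to show that the mean of $|\sum g_q|^{2j}$
over a full period is $\la Q^{-j}$.

Expand the power, and consider a term with moduli $q_1,\dots,q_{2j}$ and
least common multiple $l$. As coordinates for $n$ modulo $l$, use its first
$v_p(l)$ digits in base $p$, for each $p\mid l$. The function $g_q$ depends
only on the first $v_p(q)$ of these digits, and its sum over the last of
them is zero. So the term has mean zero unless every coordinate occurs in
at least two factors. In that case we sum over one coordinate at a time by
Cauchy's inequality, and obtain
\[
 \sum_{n\bmod l}\prod_i|g_{q_i}(n)|
 \leq\prod_i\Bigl(\sum_{n\bmod q_i}|g_{q_i}(n)|^2\Bigr)^{1/2}\la Q^{-j}.
\]
The mean is thus $\la Q^{-j}/l$. By the divisor bound, the sum of $1/l$
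over all tuples is $\la1$.
\end{proof}

\begin{corollary}\label{cor:tail}
Let $P_0\leq Q\leq P$. Cut $(X/2,X]$ into intervals of a common length
$H\gg X^{9/10}Q/P$. Suppose that on each interval $G$ equals a sum
$\sum_qg_q$ as in Lemma~\ref{lem:moments}. Then $\E_n|G(n)|\ll X^{-c}$.
\end{corollary}

\begin{proof}
Take $j$ least with $Q^j\geq P$, so that $j\ll1$. Since $P\leq X^{3/10}$,
\[
 \sum_{X/2<n\leq X}|G(n)|^{2j}\la XQ^{-j}+X^{1/10}PQ^{j-1}
 \leq\frac XP+X^{1/10}P^2\ll\frac XP.
\]
H\"older's inequality and \eqref{eq:E} give
$\E_n|G(n)|\la X^{-\eta/(2j)}$.
\end{proof}

\begin{lemma}\label{lem:tail}
One has $\E_n\bigl|\sum_{q>P_0}G_q(n)\bigr|\ll X^{-c}$, where the sum is
over $q$ with $\nu(q)\leq P$.
\end{lemma}

\begin{proof}
We first check that $G_q\neq0$ implies $\nu(q)=q$. This is clear for $k=2$.
Let $k\geq3$, so that $P\leq z^2$. If $p^2\mid q$ and
$\rho(m)c_q(m)\neq0$, then $p\mid m$, and hence $\nu(q)\geq p^2>z^2$. So
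$q$ must be squarefree, which proves the claim. In particular $q\leq P$ and
$t_q=P/q$.

Now write
\[
 G_q(n)=\frac{\E\,c_q(n-h)D_q(n-h)}{\varphi(q)},\qquad
 D_q(x)=\sum_m\rho(m)c_q(m)\int_{|\beta|\leq t_q/X}e((m-x)\beta)\,d\beta.
\]
The last integral is $\ll\min(t_q/X,|m-x|^{-1})$, and its derivative in $x$
obeys this bound multiplied by $t_q/X$. Since $|c_q(m)|\leq(q,m)$ and
$X/t_q\geq q$, we get $D_q\la1$ and $D_q'\la t_q/X$.

Consider a range $Q<q\leq2Q$, and use intervals of length about
$X^{9/10}Q/P$. In each interval fix a point $n_0$, and replace $D_q(n-h)$
by $D_q(n_0-h)$. The total error is
\[
 \la X^{-1/10}\,\E\sum_{Q<q\leq2Q}\frac{(q,n-h)}{\varphi(q)}\la X^{-1/10}.
\]
The new terms have the shape $g_q$, with
$\gamma_{a,q}=\varphi(q)^{-1}\E\,D_q(n_0-h)e(-ah/q)$. Orthogonality and
\eqref{eq:collision} give
\[
 \sum_a|\gamma_{a,q}|^2\la q^{-1}\Pr(h\equiv h'\ (\mathrm{mod}\ q))
 \la q^{-2}.
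\]
Apply Corollary~\ref{cor:tail} and sum over dyadic $Q$.
\end{proof}

\subsection{The main term}

Define
\[
 A(q,n)=\frac{\mu(q)}{\varphi(q)^2}
   \sum_{\substack{b\bmod q\\(b,q)=1}}c_q\bigl(n-(wb)^k\bigr),\qquad
 \mathfrak S(n)=\sum_{q\leq P_0}A(q,n).
\]

\begin{lemma}\label{lem:head}
For $X/2<n\leq X$,
\[
 \sum_{q\leq P_0}G_q(n)=\mathfrak S(n)\mathfrak J(n)+O(X^{-c}),
 \qquad\text{where }\ \frac1{\log X}\ll\mathfrak J(n)\ll1.
\]
\end{lemma}

\begin{proof}
For $q\leq P_0<z$ we have $S^\sharp(a/q+\beta)=\mu(q)S(\beta)/\varphi(q)$.
Put $P_1=P_0^3$, so that $P_1\leq t_q$. We replace $S(\beta)$ by
\[
 S_1(\beta)=S(\beta)\max(0,\,1-X|\beta|/P_1).
\]
For $1\leq t\leq P$, Lemmas~\ref{lem:sup}--\ref{lem:transfer} give
\[
 \int_{1+X|\beta|\asymp t}|S(\beta)|^2d\beta
 \la X^{1/3}(X^\Theta+X/t)^{2/3}\ll X(X^{-1/12}+t^{-2/3}).
\]
On this range $|S-S_1|\ll|S|\min(1,t/P_1)$. Hence
$\int_{|\beta|\leq P/X}|S-S_1|^2\la XP_1^{-2/3}$. By \eqref{eq:orbit},
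$\int_{\fM_q}|T|^2\la1/X$ for squarefree $q$. By Cauchy's inequality, the
replacement therefore costs
\[
 \la\sum_{q\leq P_0}\varphi(q)^{-1/2}P_1^{-1/3}\la P_0^{-1/2}.
\]
We are left with
\begin{equation}\label{eq:head}
 \sum_{q\leq P_0}\frac{\mu(q)}{\varphi(q)}\E\,c_q(n-h)D(n-h),\qquad
 D(x)=\int_\R S_1(\beta)e(-x\beta)\,d\beta.
\end{equation}

The function $D$ is the average of $\rho$ against a nonnegative Fej\'er
kernel of width $X/P_1$. So $D\ll1$ and $D'\ll P_1/X$. Apply
Theorem~\ref{thm:minorant}\,(2) on intervals of length
$X/P_1^2\geq X^{0.99}$. This gives
\[
 D(x)\geq\frac1{8\log X}-O(1/P_1)\qquad(X/4\leq x\leq X).
\]
Thus $\mathfrak J(n)=\E\,D(n-h)$ has the stated size.

Finally, fix $p_2,\dots,p_r$, and sum over $p_1$ using \eqref{eq:primes}
and partial summation. For $q\leq P_0$ and $(b,q)=1$ we obtain
\[
 \E\,D(n-h)\one_{y\equiv b\ (\mathrm{mod}\ q)}
 =\frac{\mathfrak J(n)}{\varphi(q)}+O(P_1U^{-1/8}X^\eps).
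\]
Hence \eqref{eq:head} equals
$\mathfrak S(n)\mathfrak J(n)+O(P_0^5U^{-1/8}X^\eps)$.
\end{proof}

Let $\vartheta(p,n)$ be the number of units $b$ modulo $p$ with
$(wb)^k\equiv n\pmod p$. Call $n$ \emph{admissible} if
$\vartheta(p,n)\leq p-2$ for every prime $p$.

\begin{lemma}\label{lem:series}
If every element of $\cE$ is admissible, then
$\E_n\,\mathfrak S(n)\mathfrak J(n)\gg(\log X)^{-k-1}$.
\end{lemma}

\begin{proof}
The function $A(q,n)$ is multiplicative in $q$, and
\[
 1+A(p,n)=\frac p{p-1}\Bigl(1-\frac{\vartheta(p,n)}{p-1}\Bigr).
\]
Since $\vartheta(p,n)\leq k$ for $p\nmid w$, we have $A(p,n)\ll1/p$ for all
$n$. For admissible $n$ we also have
\[
 \Pi(n):=\prod_{p\leq P_0}(1+A(p,n))\gg(\log X)^{-k}.
\]
So it suffices to show that $\E_n|\Pi(n)-\mathfrak S(n)|\ll X^{-c}$.

Let $P^+$ denote the largest prime factor. Let $\mathcal Q$ be the set of
squarefree $q$ with $P^+(q)\leq P_0<q\leq P_0P^+(q)$. Expand $\Pi(n)$, and
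in each term beyond $P_0$ multiply the primes in increasing order until the
product first exceeds $P_0$. This gives
\[
 \Pi(n)-\mathfrak S(n)=\sum_{q\in\mathcal Q}A(q,n)
     \prod_{P^+(q)<p\leq P_0}(1+A(p,n)).
\]
The product on the right equals
\[
 1+\sum_{P^+(q)<p\leq P_0}A(p,n)\prod_{p<p'\leq P_0}(1+A(p',n)).
\]
Therefore
\[
 |\Pi(n)-\mathfrak S(n)|\la|W_\infty(n)|+\sum_{p\leq P_0}\frac{|W_p(n)|}p,
 \qquad W_x(n)=\sum_{\substack{q\in\mathcal Q\\ P^+(q)<x}}A(q,n).
\]
Here $P_0<q\leq P_0^2\leq P$ and $A(q,n)\la1/q$. Also, $A(q,\cdot)$ involves
only the frequencies $a/q$ with $(a,q)=1$. So Corollary~\ref{cor:tail}
applies to every dyadic part of $W_x$, uniformly in $x$.
\end{proof}

\section{Proof of the Theorems}

\begin{lemma}\label{lem:final}
Assume \eqref{eq:moment}--\eqref{eq:E}, and let $\cE$ consist of admissible
integers. Suppose also that
\begin{equation}\label{eq:flat}
 \int_\fM|S^\flat TK|\ll X^{-c}.
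\end{equation}
Then, for large $X$, some $n\in\cE$ is a prime plus a value of $h$.
Condition \eqref{eq:flat} holds if $\sigma\leq1/12$. Under GRH it holds if
$\sigma\leq7/30$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:flat} and Lemmas~\ref{lem:minor}, \ref{lem:tail},
\ref{lem:head} and~\ref{lem:series} into \eqref{eq:circle}. We obtain
\[
 \E_n\E\,\rho(n-h)\gg(\log X)^{-k-1}.
\]
The terms in which $n-h$ is a square contribute only $O(X^{1/2}/|\cE|)$. By
Theorem~\ref{thm:minorant}\,(1), some $n-h$ is prime.

Since $|T|\leq1$, the square of the integral in \eqref{eq:flat} is at most
$X^{-1+\sigma-\eta}\int_\fM|S^\flat|^2$. If $\sigma\leq1/12$, then
$P\leq z$, and we use the second bound of Lemma~\ref{lem:flat} with
$\Theta=7/8$. Under GRH we use the first bound with $\Theta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\delta(x)$ by $\delta(x)+\log\delta(x)=1-2x$. We use Wooley's mean
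value theorem \cite[Theorem 2.1]{Wooley}, in the form recorded in
\cite[Lemma 2.2]{BW}. For a positive integer $s$ and $\eps>0$, and for $r$
sufficiently large, it states that
\[
 y_1^k+\dots+y_s^k=y_{s+1}^k+\dots+y_{2s}^k
\]
has $O(Y^{2s-k+k\delta(s/k)+\eps})$ solutions in integers $y_i\leq Y$ with
no prime factor above $Y^{1/r}$. Since $2U\leq Y^{1/r}$, the estimate
\eqref{eq:moment} holds with any fixed $\delta>\delta(s/k)$ once $r$ is
large.

Take $s=\lfloor5k/4\rfloor$. For every $k\geq4$, the ratio $x=s/k$ lies in
$[9/8,5/4]$. The function $\delta(x)$ is convex, because
$\delta''=4\delta/(1+\delta)^3$. Direct calculation gives
$\delta(9/8)<0.2281$ and $\delta(5/4)<0.1854$. Hence
\[
 0.33x+\delta(x)\leq\max(0.59935,\ 0.5979)<3/5
 \qquad(9/8\leq x\leq5/4).
\]
Also $0.33/k<1/12$. We can therefore fix $r$, and then
$\sigma\in(0.33/k,\,1/12]$, so that \eqref{eq:moment} and \eqref{eq:sigma}
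hold. Put $\eta=\sigma-0.33/k$.

Given $n$, let $w$ be the product of the primes $p\leq k+1$ that do not
divide $n$. Then $\vartheta(p,n)=0$ for $p\leq k+1$, and
$\vartheta(p,n)\leq k\leq p-2$ for larger $p$. So $n$ is admissible for
this $w$, and only $O_k(1)$ values of $w$ arise. By Lemma~\ref{lem:final},
each value accounts for fewer than $X^{1-0.33/k}$ exceptional integers in
$(X/2,X]$ when $X$ is large. Summing over dyadic intervals completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Take $k=2$ and $r=w=1$, so that $h$ is the square of a prime. The
admissible integers are exactly the even $n\not\equiv1\pmod3$. By the
divisor bound, \eqref{eq:moment} holds with $s=2$ and $\delta=0$. So we may
take $\sigma=3/10$.

It remains to check \eqref{eq:flat}. The integral of $|TK|^2$ is the
probability that $n-h=n'-h'$, where $n,n'$ are chosen independently from
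$\cE$. For $n\neq n'$ there are $\la1$ possible pairs $(h,h')$. Therefore
\[
 \int_0^1|TK|^2\la\frac1{|\cE|Y}+\frac1{Y^2}\ll\frac1X.
\]
By Cauchy's inequality and the first bound of Lemma~\ref{lem:flat}, the
integral in \eqref{eq:flat} is $\la X^{-7/240}$. Apply
Lemma~\ref{lem:final} with $\eta=\eps$, and sum over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
For $k=3$, $s=3$ and large $r$, Vaughan \cite{Vaughan} bounds the number of
smooth solutions considered above by $O(Y^{13/4+\eps})$. So
\eqref{eq:moment} holds with any fixed $\delta>1/12$, and \eqref{eq:sigma}
permits any
\[
 \sigma<\frac13\Bigl(\frac35-\frac1{12}\Bigr)=\frac{31}{180}.
\]
This is less than $7/30$, so Lemma~\ref{lem:final} applies under GRH. We
choose $w$ and conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remark}

Square-root cancellation in the Weyl sum would suggest the exponent
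$1-1/k$, and our results fall short of it. They also leave open whether the
exceptional nonsquares in Conjecture H number $o(X^{1/2})$. Any improvement
of \eqref{eq:moment} can be inserted directly into Lemma~\ref{lem:final},
within the stated ranges of $\sigma$. The constant $3/5$ in the first term
of \eqref{eq:sigma}, where the pointwise GRH bound would give $1/2$, has
two sources. One is the Type II range of the minorant, and the other is the
term $N^{5/6}X^{-1/2}$ in Theorem~\ref{thm:large}. A larger constant would
require improving both.

\end{document}
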